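\documentclass{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\QE}{QE}
\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\gr}{gr}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Af}{\mathbb{A}_f}
\newcommand{\E}{\mathcal{E}}
\newcommand{\fin}{\mathrm{fin}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Quasi-isomorphism and cocycle superrigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 03E15, 20K15, 37A20}
\keywords{countable Borel equivalence relations, torsion-free abelian groups, quasi-isomorphism, cocycle superrigidity, $S$-arithmetic groups}

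\begin{abstract}
We compare the classification of torsion-free abelian groups of finite rank up to isomorphism with their classification up to quasi-isomorphism. We show that neither problem, already in rank $2$, is Borel reducible to the other one in any finite rank. Thus isomorphism in rank $n$ and quasi-isomorphism in rank $m$ are incomparable for all $m,n\geq 2$. The case $m=n\geq 3$ was conjectured by Coskey. The proof uses cocycle superrigidity for a translation action of $\SL_2(\Z[1/\ell])$, together with the superrigidity of this $S$-arithmetic group, to describe the relevant Borel maps explicitly. We also prove that all of these equivalence relations are essentially free.
\end{abstract}

\maketitle

\section{Introduction}

Let $E$ and $F$ be Borel equivalence relations on standard Borel spaces $X$ and $Y$. A Borel map $f\colon X\to Y$ that sends $E$-equivalent points to $F$-equivalent points is a \emph{homomorphism} from $E$ to $F$. If it also sends inequivalent points to inequivalent points, then it is a \emph{Borel reduction}, and we write $E\leq_B F$ when such a map exists. All relations in this paper are \emph{countable}, meaning that their classes are countable. For these there is an intermediate notion: a \emph{weak Borel reduction} is a homomorphism with countable fibers.

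Much of the theory of countable Borel equivalence relations grew out of one classification problem. Up to isomorphism, the torsion-free abelian groups of rank $n$ are the elements of the standard Borel space
\[
R(\Q^n)\coloneqq\{A\leq \Q^n : A\text{ spans }\Q^n\}.
\]
The isomorphism relation $\cong_n$ on this space is the orbit equivalence relation of $\GL_n(\Q)$. Baer~\cite{Bae} classified the groups of rank $1$. Hjorth~\cite{Hjo} proved that rank $2$ is strictly harder. Thomas~\cite{Tho03}, building on the use of superrigidity by Adams and Kechris~\cite{AdaKec}, proved that ${\cong_n}<_B{\cong_{n+1}}$ for every $n$.

There is a second classical notion of equivalence for these groups. We call $A,B\in R(\Q^n)$ \emph{quasi-equal}, in symbols $A\approx B$, if $A\cap B$ has finite index in both. We call them \emph{quasi-isomorphic}, in symbols $A\sim_n B$, if $gA\approx B$ for some $g\in\GL_n(\Q)$. This notion goes back to J\'onsson~\cite{Jon}, who showed that it restores the uniqueness of direct decompositions, which fails badly up to isomorphism. Thomas~\cite{Tho03} proved that the relations $\sim_n$ also form a strictly increasing chain.

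It is natural to ask how the two chains compare. For a set of primes $S$, a group $A$ is \emph{$S$-local} if $qA=A$ for all primes $q\notin S$. Coskey~\cite{Cos12} proved that, for $n\geq 3$ and a prime $p$, the restrictions of $\cong_n$ and $\sim_n$ to the $\{p\}$-local groups are incomparable. He conjectured that $\cong_n$ and $\sim_n$ themselves are incomparable for $n\geq 3$. His theorem does not decide this, since a reduction may send local groups to arbitrary ones, and we know of no later progress on the conjecture.

In this paper we prove the conjecture in a stronger form. Let $\cong_\fin$ and $\sim_\fin$ denote isomorphism and quasi-isomorphism on $R_\fin\coloneqq\bigsqcup_{n\geq1}R(\Q^n)$.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}[label={\upshape(\alph*)}]
\item There is no Borel reduction from $\cong_2$ to $\sim_\fin$.
\item There is no weak Borel reduction from $\sim_2$ to $\cong_\fin$.
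\end{enumerate}
\end{theorem}

Part (a) cannot be extended to weak reductions, because ${\cong_2}\subseteq{\sim_2}$. The theorem determines every reducibility between the two chains.

\begin{corollary}\label{cor:main}
Let $m,n\geq 1$. Then ${\cong_n}\leq_B{\sim_m}$ if and only if $n=1$, and ${\sim_n}\leq_B{\cong_m}$ if and only if $n=1$. In particular, $\cong_n$ and $\sim_m$ are incomparable whenever $m,n\geq 2$.
\end{corollary}

Our strategy is the one that Calderoni~\cite{Cal} used for rational rotations of spheres. One pulls a Borel homomorphism back from a homogeneous space to a compact group, untwists the cocycle of the translation action by a theorem in the style of Furman~\cite{Fur11} and Ioana~\cite{Ioa11,Ioa16}, and applies $S$-arithmetic superrigidity to the resulting group homomorphism. In~\cite{Cal} that homomorphism turns out to have finite image. Here it comes from a representation of $\SL_2$, which we use to write down the original map (Theorem~\ref{thm:algebraic}). Coskey~\cite{Cos10,Cos12} used Ioana's theorem in a similar way for local groups of rank at least $3$. The cocycle attached to the algebra of quasi-endomorphisms, and the use of strong ergodicity against quasi-equality, are due to Thomas~\cite{Tho03}.

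Two difficulties have to be overcome. First, groups with property $(\mathrm T)$ are not available in rank $2$. We work instead with $\SL_2(\Z[1/\ell])$, for which the required cocycle superrigidity was proved by Drimbe, Ioana and Peterson~\cite{DIP}. Second, the rank of the target is arbitrary, so no dimension count can exclude groups with many quasi-automorphisms. These can in fact turn quasi-equalities into isomorphisms (Example~\ref{ex:shear}). Section~\ref{sec:nonfree} deals with this problem.

The failure of freeness raises another question. A countable Borel equivalence relation is \emph{essentially free} if it is Borel reducible to the orbit equivalence relation of a free Borel action of a countable group~\cite{JKL}. Thomas~\cite{Tho09} proved that the universal countable Borel equivalence relation is not essentially free, and by a separate argument that $\cong_\fin$ is not universal. As far as we know, it has remained open whether the relations $\cong_n$ are essentially free. The description of the groups used for Theorem~\ref{thm:main} also answers this.

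\begin{theorem}\label{thm:free}
The relations $\cong_\fin$ and $\sim_\fin$ are essentially free.
\end{theorem}

In the last section we apply the method to $S$-local groups of different ranks.

\section{Preliminaries}

Throughout, $q$ ranges over the primes, and ``almost all $q$'' means all but finitely many. The abbreviation ``a.e.'' always refers to a measure.

\subsection{Translation actions}
Fix a prime $\ell$ and put
\[
\Gamma\coloneqq\SL_2(\Z[1/\ell]),\qquad K\coloneqq\prod_{q\neq\ell}\SL_2(\Z_q).
\]
Let $\mu$ be the Haar probability measure on $K$. The diagonal embedding of $\Gamma$ in $K$ has dense image, and $\Gamma$ acts on $(K,\mu)$ by left translation.

A \emph{basic subgroup} is an open subgroup of $K$ of the form $K_0=\prod_{q\neq \ell}K_{0,q}$. These form a neighborhood basis at the identity. Given $K_0$, we write $\Gamma_0=\Gamma\cap K_0$, and $\mu_0$ for the Haar probability measure on $K_0$. Since $\Gamma_0$ is dense in $K_0$, it acts ergodically on $(K_0,\mu_0)$.

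Selberg's theorem~\cite{Sel} gives more. It implies that $\SL_2(\Z)$ has property $(\tau)$ with respect to congruence subgroups, and this passes to the finite index subgroup $\SL_2(\Z)\cap K_0$. (See~\cite[Chapter~4]{Lub}.) We use the following consequence.

\begin{theorem}[Selberg]\label{thm:selberg}
For every basic subgroup $K_0$ there are a finite set $\Sigma\subseteq\Gamma_0$ and $\kappa>0$ such that, for all Borel $Y\subseteq K_0$,
\[
\mu_0(Y)(1-\mu_0(Y))\leq\kappa\sum_{s\in\Sigma}\mu_0(Y\mathbin{\triangle}s^{-1}Y).
\]
\end{theorem}

\subsection{$S$-arithmetic groups}
The group $\Gamma$ is an irreducible lattice in $\SL_2(\mathbb R)\times\SL_2(\Q_\ell)$. Part (a) below is the congruence subgroup property. Part (b) is due to Serre and is a special case of Margulis' superrigidity theorem.

\begin{theorem}[{\cite{Ser}; see also \cite[Chapter~VIII, Theorem~B]{Mar}}]\label{thm:serre}
Let $\Gamma'\leq\Gamma$ have finite index.
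\begin{enumerate}[label={\upshape(\alph*)}]
\item There is a basic subgroup $K_0$ with $\Gamma\cap K_0\subseteq\Gamma'$.
\item If $L$ is a linear algebraic $\Q$-group and $\varphi\colon\Gamma'\to L(\Q)$ is a homomorphism, then some $\Q$-morphism $\SL_2\to L$ agrees with $\varphi$ on a finite index subgroup of $\Gamma'$.
\end{enumerate}
\end{theorem}

By a \emph{rational representation} we mean a $\Q$-morphism $\rho\colon\SL_2\to\GL_m$. A subspace of $\Q_q^m$ is \emph{$\rho$-invariant} if it is invariant under $\rho(\SL_2(\Q_q))$. By Zariski density, invariance under an open subgroup of $\SL_2(\Z_q)$ suffices. Recall also that $\SL_2(\Z_q)$ and $\SL_2(\Q_q)$ are generated by their upper and lower unipotent matrices.

The next lemma is a case of Furstenberg's form of the Borel density theorem~\cite{Furs}.

\begin{lemma}\label{lem:density}
Let $\rho\colon\SL_2\to\GL_m$ be a rational representation and let $K_0$ be a basic subgroup. If $\nu$ is a $\rho(\Gamma_0)$-invariant Borel probability measure on the space of subspaces of $\Q_\ell^m$, then $\nu$-a.e.\ subspace is $\rho$-invariant.
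\end{lemma}

\begin{proof}
Let $n(t)=\rho\bigl(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\bigr)$. For some $k\geq1$, the group $\rho(\Gamma_0)$ contains $n(t)$ for all $t\in k\Z[1/\ell]$. This set is dense in $\Q_\ell$, so $\nu$ is invariant under every $n(t)$. For each subspace $V$, the Pl\"ucker coordinates of $n(t)V$ are polynomials in $t$. Hence $n(t)V$ has a limit $V_\infty$ as $|t|_\ell\to\infty$, and $V_\infty$ is fixed by every $n(t)$. By dominated convergence, $\nu$ equals its image under $V\mapsto V_\infty$. So $\nu$-a.e.\ subspace is fixed by the upper unipotent group. The same argument applies to the lower one.
\end{proof}

\section{An adelic view of torsion-free abelian groups}

In this section we recall the description of $R(\Q^n)$ by local data, which goes back to Kurosh and Malcev (see~\cite[\S93]{Fuc}). We then treat quasi-equality, which is much simpler than quasi-isomorphism.

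\subsection{Local data}
A \emph{local module} at $q$ is an open $\Z_q$-submodule $M\subseteq\Q_q^n$. Let $V(M)$ be the largest subspace contained in $M$. Then $M/V(M)$ is a \emph{lattice}, that is, a compact open submodule, in $\Q_q^n/V(M)$. Consequently, two local modules $M,M'$ are commensurable if and only if $V(M)=V(M')$, and each commensurability class is countable.

For $A\in R(\Q^n)$, let $A_q$ be the $\Z_q$-span of $A$ in $\Q_q^n$, and put $V_q(A)=V(A_q)$. Note that $A$ is $S$-local exactly when $A_q=\Q_q^n$ for all $q\notin S$.

\begin{proposition}\label{prop:local}
\leavevmode
\begin{enumerate}[label={\upshape(\alph*)}]
\item The map $A\mapsto(A_q)_q$ is a bijection from $R(\Q^n)$ onto the set of families $(M_q)_q$ of local modules with $\Z_q^n\subseteq M_q$ for almost all $q$.
\item We have $A\approx B$ if and only if $V_q(A)=V_q(B)$ for all $q$ and $A_q=B_q$ for almost all $q$.
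\end{enumerate}
\end{proposition}

\begin{proof}
Every $A\in R(\Q^n)$ contains $k\Z^n$ for some $k\geq 1$. The primary decomposition of $\Q^n/k\Z^n$ is $\bigoplus_q\Q_q^n/k\Z_q^n$, and every subgroup is the sum of its primary components. This gives (a). It also gives $A/(A\cap B)\cong\bigoplus_qA_q/(A_q\cap B_q)$, which implies (b).
\end{proof}

In particular, the classes of $\approx$ and of $\sim_n$ are countable.

Let $\GL_n(\Af)$ be the group of all $x\in\prod_q\GL_n(\Q_q)$ with $x_q\in\GL_n(\Z_q)$ for almost all $q$. By Proposition~\ref{prop:local}, the formula
\[
(xA)_q=x_qA_q
\]
defines a Borel action of $\GL_n(\Af)$ on $R(\Q^n)$. It preserves $\approx$ and extends the action of the diagonally embedded group $\GL_n(\Q)$.

We view $K$ as a subgroup of $\GL_2(\Af)$ whose elements have component $1$ at $\ell$. A rational representation $\rho$ maps $\SL_2(\Z_q)$ into $\GL_m(\Z_q)$ for almost all $q$, so it maps $K$ into $\GL_m(\Af)$. For $\gamma\in\Gamma$ and $x\in K$, the symbol $\gamma x$ always denotes the translate of $x$ in $K$. Thus
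\begin{equation}\label{eq:ell}
\rho(\gamma)\rho(x)=\rho(\gamma)_\ell\,\rho(\gamma x)\quad\text{in }\GL_m(\Af),
\end{equation}
where $\rho(\gamma)_\ell$ has component $\rho(\gamma)$ at $\ell$ and component $1$ elsewhere. In particular, if $B\in R(\Q^2)$ and $B_\ell=\Q_\ell^2$, then
\begin{equation}\label{eq:equivariant}
(\gamma x)B=\gamma(xB)\cong xB.
\end{equation}

\begin{lemma}\label{lem:quasiequal}
Let $K_0$ be a basic subgroup, and let $g\colon K_0\to R(\Q^m)$ be a Borel map with $g(\gamma x)\approx g(x)$ for all $\gamma\in\Gamma_0$ and a.e.\ $x$. Then there is $A\in R(\Q^m)$ such that $g(x)\approx A$ for a.e.\ $x$.
\end{lemma}

\begin{proof}
By ergodicity, each map $x\mapsto V_q(g(x))$ is a.e.\ constant. Let $t_k(x)=(g(x)_q)_{q>k}$, and take $\Sigma$ and $\kappa$ from Theorem~\ref{thm:selberg}. By Proposition~\ref{prop:local}(b), for large $k$ we have
\[
\kappa\sum_{s\in\Sigma}\mu_0\{x: t_k(sx)\neq t_k(x)\}<\tfrac14 .
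\]
If the distribution of $t_k$ had no atom, then some preimage $Y=t_k^{-1}(T)$ of a Borel set would have measure $\frac12$, contradicting Theorem~\ref{thm:selberg}. So $t_k$ is constant on a set of positive measure. After discarding a null set, $g$ maps this set into one $\approx$-class. Ergodicity finishes the proof.
\end{proof}

\subsection{Quasi-endomorphisms}\label{sec:QE}
The algebra of \emph{quasi-endomorphisms} of $A\in R(\Q^n)$ is
\[
\QE(A)\coloneqq\{u\in\Mat_n(\Q): kuA\subseteq A\text{ for some }k\geq1\}.
\]
It is a unital $\Q$-subalgebra of $\Mat_n(\Q)$ that depends only on the $\approx$-class $[A]$. For $g\in\GL_n(\Q)$ we have $\QE(gA)=g\QE(A)g^{-1}$. Since $A/kA$ is finite for all $k\geq 1$, we also have
\begin{equation}\label{eq:units}
gA\approx A\iff g\in\QE(A)^\times .
\end{equation}

There are only countably many unital subalgebras $\E\subseteq\Mat_n(\Q)$. For each of them, let $R_\E$ be the Borel set $\{A:\QE(A)=\E\}$. Let $N_\E\leq\GL_n$ be the normalizer of $\E$, which is an algebraic $\Q$-group, and put
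\[
\Delta_\E\coloneqq N_\E(\Q)/\E^\times .
\]
By \eqref{eq:units}, the countable group $\Delta_\E$ acts freely on the set of $\approx$-classes in $R_\E$. Two members of $R_\E$ are quasi-isomorphic exactly when their classes lie in the same $\Delta_\E$-orbit.

We also record the standard way of raising the rank.

\begin{lemma}\label{lem:rank}
The map $A\mapsto A\oplus\Q^k$ is a Borel reduction from $\cong_n$ to $\cong_{n+k}$, and from $\sim_n$ to $\sim_{n+k}$.
\end{lemma}

\begin{proof}
The maximal divisible subgroup $D$ of $A$ is a direct summand, and it lies in every subgroup of finite index. So the isomorphism class of $A$ determines, and is determined by, the rank of $D$ and the isomorphism class of $A/D$. The same holds for quasi-isomorphism.
\end{proof}

\section{Cocycle superrigidity}

\subsection{Cocycles}
Let $\Delta$ be a countable group. A \emph{cocycle} for the translation action is a Borel map $\alpha\colon\Gamma\times K\to\Delta$ satisfying $\alpha(\gamma'\gamma,x)=\alpha(\gamma',\gamma x)\alpha(\gamma,x)$ for all $\gamma,\gamma'\in\Gamma$ and a.e.\ $x$. Drimbe, Ioana and Peterson proved that, for ergodic profinite actions of $\Gamma$, every cocycle with countable target is cohomologous to one that factors through a finite quotient of the action. Restricting to a small basic subgroup gives the following statement.

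\begin{theorem}[Drimbe--Ioana--Peterson~\cite{DIP}]\label{thm:DIP}
Let $\alpha\colon\Gamma\times K\to\Delta$ be a cocycle into a countable group. Then there are a basic subgroup $K_0$, a Borel map $b\colon K_0\to\Delta$ and a homomorphism $\varphi\colon\Gamma_0\to\Delta$ such that
\[
b(\gamma x)\,\alpha(\gamma,x)\,b(x)^{-1}=\varphi(\gamma)
\]
for all $\gamma\in\Gamma_0$ and a.e.\ $x\in K_0$.
\end{theorem}

We will apply this with $\Delta=\Delta_\E$, and then lift $\varphi$ to $N_\E$. The choice of the lift matters in Section~\ref{sec:nonfree}.

\begin{definition}
Let $\E\subseteq\Mat_m(\Q)$ be a unital subalgebra with Jacobson radical $J$. A rational representation $\rho\colon\SL_2\to\GL_m$ is \emph{adapted} to $\E$ if $\rho(g)u\rho(g)^{-1}-u\in J$ for all $g\in\SL_2(\Q)$ and $u\in\E$.
\end{definition}

Note that an adapted representation takes values in $N_\E$.

\begin{lemma}\label{lem:lift}
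Let $\Gamma'\leq\Gamma$ have finite index, and let $\varphi\colon\Gamma'\to\Delta_\E$ be a homomorphism. Then there is a rational representation $\rho$ adapted to $\E$ such that $\varphi(\gamma)=\rho(\gamma)\E^\times$ for all $\gamma$ in a finite index subgroup of $\Gamma'$.
\end{lemma}

\begin{proof}
Let $U$ be the algebraic group of units of $\E$. It is a normal $\Q$-subgroup of $N_\E$ with $U(\Q)=\E^\times$. So $\Delta_\E$ embeds in the group of rational points of the linear algebraic $\Q$-group $N_\E/U$. By Theorem~\ref{thm:serre}(b), $\varphi$ agrees on a finite index subgroup with a $\Q$-morphism $\psi\colon\SL_2\to N_\E/U$.

The Lie algebra of $N_\E$ is $\mathfrak n=\{\xi\in\Mat_m(\Q):[\xi,\E]\subseteq\E\}$, and that of $U$ is $\E$. In characteristic zero, every derivation of $\E$ preserves $J$, and every derivation of the semisimple algebra $\E/J$ is inner. Hence
\[
\mathfrak n_1\coloneqq\{\xi\in\mathfrak n:[\xi,\E]\subseteq J\}
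\]
is a Lie subalgebra that maps onto $\mathfrak n/\E$. By Levi's theorem, the differential $d\psi\colon\mathfrak{sl}_2(\Q)\to\mathfrak n/\E$ lifts to a Lie algebra homomorphism into $\mathfrak n_1$.

Since $\SL_2$ is simply connected, this lift is the differential of a rational representation $\rho$. Unipotent elements of $\SL_2(\Q)$ are sent by $\rho$ to exponentials of nilpotent elements of $\mathfrak n_1$. These normalize $\E$ and act trivially on $\E/J$, so $\rho$ is adapted to $\E$. Finally, $\psi$ and the projection of $\rho$ to $N_\E/U$ have the same differential, so they are equal.
\end{proof}

\subsection{Borel homomorphisms are algebraic}
The next theorem is the main tool of the paper. The subgroup $H$ records that, in the applications, $f$ is pulled back from the homogeneous space $K/H$.

\begin{theorem}\label{thm:algebraic}
Let $H=\prod_{q\neq\ell}H_q$, where each $H_q\leq\SL_2(\Z_q)$ is a closed subgroup. Let $f\colon K\to R_\fin$ be a Borel map such that
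\[
f(\gamma x)\sim_\fin f(x)\quad\text{and}\quad f(xh)=f(x)
\]
for all $\gamma\in\Gamma$, $x\in K$ and $h\in H$. Then there are $m\geq1$, a basic subgroup $K_0$, a Borel map $f'\colon K_0\to R(\Q^m)$, a unital subalgebra $\E\subseteq\Mat_m(\Q)$, a rational representation $\rho$ adapted to $\E$, and a group $A\in R(\Q^m)$ with the following properties.
\begin{enumerate}[label={\upshape(\roman*)}]
\item For a.e.\ $x\in K_0$ we have $f'(x)\cong f(x)$, $\QE(f'(x))=\E$ and
\[
f'(x)\approx\rho(x)A.
\]
\item The subspace $V_\ell(A)$ is $\rho$-invariant. So is $V_q(A)$ for every $q\neq\ell$ such that $H_q$ is open in $\SL_2(\Z_q)$.
\item For almost all $q$, the module $A_q$ is invariant under $\rho(H_q)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The rank of $f(x)$ and the conjugacy class of $\QE(f(x))$ are $\Gamma$-invariant and take countably many values. So they are constant on a conull Borel set, which is invariant under $\Gamma$ on the left and $H$ on the right. Let $m$ be this rank and let $\E$ belong to this conjugacy class. Fix an enumeration of $\GL_m(\Q)$, and replace $f(x)$ by its image under the first matrix that moves it into $R_\E$. This preserves the hypotheses on the conull set, so we may assume that $f(x)\in R_\E$ there.

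Let $\alpha(\gamma,x)$ be the unique element of $\Delta_\E$ with
\[
\alpha(\gamma,x)[f(x)]=[f(\gamma x)].
\]
Then $\alpha$ is a cocycle, and $\alpha(\gamma,xh)=\alpha(\gamma,x)$ for $h\in H$. Take $K_0$, $b$ and $\varphi$ from Theorem~\ref{thm:DIP}. Choose a representative in $N_\E(\Q)$ for each element of $\Delta_\E$, and let $f'(x)$ be the image of $f(x)$ under the representative of $b(x)$. Then $f'(x)\cong f(x)$, $f'(x)\in R_\E$, and $[f'(\gamma x)]=\varphi(\gamma)[f'(x)]$ for $\gamma\in\Gamma_0$ and a.e.\ $x\in K_0$.

We now shrink $K_0$ twice. For $h\in H\cap K_0$, $\gamma\in\Gamma_0$ and a.e.\ $x\in K_0$ we have
\[
b(\gamma xh)=\varphi(\gamma)\,b(xh)\,\alpha(\gamma,x)^{-1},\qquad
b(\gamma x)=\varphi(\gamma)\,b(x)\,\alpha(\gamma,x)^{-1}.
\]
So the set $\{x\in K_0:b(xh)=b(x)\}$ is $\Gamma_0$-invariant up to a null set. Since $b$ takes countably many values and translation is continuous in measure, this set is not null when $h$ is close to $1$. It is then conull by ergodicity. After shrinking $K_0$, we therefore have
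\begin{equation}\label{eq:right}
f'(xh)=f'(x)\qquad\text{for all }h\in H\cap K_0\text{ and a.e. }x\in K_0.
\end{equation}
By Lemma~\ref{lem:lift} and Theorem~\ref{thm:serre}(a), after shrinking $K_0$ again there is a rational representation $\rho$ adapted to $\E$ such that
\begin{equation}\label{eq:left}
f'(\gamma x)\approx\rho(\gamma)f'(x)\qquad\text{for all }\gamma\in\Gamma_0\text{ and a.e. }x\in K_0.
\end{equation}

By \eqref{eq:left}, the distribution of $V_\ell(f'(x))$ is $\rho(\Gamma_0)$-invariant. Lemma~\ref{lem:density} shows that $V_\ell(f'(x))$ is $\rho$-invariant for a.e.\ $x$. Put $g(x)=\rho(x)^{-1}f'(x)$, so that $V_\ell(g(x))=V_\ell(f'(x))$. Using \eqref{eq:left} and \eqref{eq:ell}, we get
\[
g(\gamma x)\approx\rho(\gamma x)^{-1}\rho(\gamma)\rho(x)\,g(x)=\rho(\gamma)_\ell\,g(x)\approx g(x).
\]
The last step holds because $\rho(\gamma)_\ell$ changes only the local module at $\ell$ and fixes $V_\ell(g(x))$. Lemma~\ref{lem:quasiequal} now gives $A$ with $g(x)\approx A$ for a.e.\ $x$. This proves (i) and the first assertion of (ii).

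Combining (i) with \eqref{eq:right}, we obtain $\rho(h)A\approx A$ for every $h\in H\cap K_0$. In particular, $V_q(A)$ is invariant under $\rho(H_q\cap K_{0,q})$, which gives the rest of (ii). For (iii), choose $h\in H\cap K_0$ so that $\rho(h_q)A_q\neq A_q$ at every prime $q$ where some element of $H_q\cap K_{0,q}$ moves $A_q$. Since $\rho(h)A\approx A$, there are only finitely many such primes. As $H_q\subseteq K_{0,q}$ for almost all $q$, (iii) follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(a)}
We show that two primes already suffice.

\begin{proposition}\label{prop:a}
Let $p\neq r$ be primes. The isomorphism relation on the $\{p,r\}$-local groups of rank $2$ is not Borel reducible to $\sim_\fin$.
\end{proposition}

\begin{proof}
Choose $\ell\notin\{p,r\}$, and define $B\in R(\Q^2)$ by
\[
B_p=\Q_p\oplus\Z_p,\qquad B_r=\Z_r^2,\qquad B_q=\Q_q^2\quad(q\neq p,r).
\]
Let $H_p$ be the upper triangular subgroup of $\SL_2(\Z_p)$, and let $H_q=\SL_2(\Z_q)$ for $q\neq p,\ell$. Then $H$ fixes $B$. Suppose that $F$ is a reduction as in the statement, and put $f(x)=F(xB)$. By \eqref{eq:equivariant}, Theorem~\ref{thm:algebraic} applies. In the notation of that theorem, $V_q(A)$ is $\rho$-invariant for all $q\neq p$, and $A_q$ is invariant under $\rho(\SL_2(\Z_q))$ for almost all $q$.

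Choose $k$ so large that
\[
g\coloneqq\begin{pmatrix}1&p^k/r\\0&1\end{pmatrix}\in\SL_2(\Q)
\]
lies in $K_{0,p}$. For $x\in K_0$, let $x^*\in K_0$ be obtained by replacing $x_p$ with $gx_p$ and keeping the other components. The map $x\mapsto x^*$ preserves $\mu_0$.

We claim that $\rho(x^*)A\approx\rho(g)\rho(x)A$, where $\rho(g)$ acts as a rational matrix. At $p$, the two groups have the same local module. At every $q\neq p$, both local modules are commensurable with $A_q$. For almost all $q$ both are equal to $A_q$, since $g$ and $x_q$ lie in $\SL_2(\Z_q)$. This proves the claim. Hence $f(x^*)\sim_\fin f(x)$, and so $x^*B\cong xB$, for a.e.\ $x\in K_0$.

Only countably many lines in $\Q_p^2$ are fixed by a non-scalar element of $\GL_2(\Q)$. The line $V_p(xB)=x_p(\Q_p\oplus0)$ has non-atomic distribution. So we can choose $x$ for which this line is not among the exceptional ones and $u(xB)=x^*B$ for some $u\in\GL_2(\Q)$. At $p$, we see that $g^{-1}u$ fixes $V_p(xB)$, so $u=cg$ for some $c\in\Q^\times$. At $r$, we see that $u\in\GL_2(\Z_r)$. Taking determinants shows that $c\in\Z_r^\times$. Then $p^k/r\in\Z_r$, a contradiction.
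\end{proof}

\section{The non-free part of $\GL_m(\Q)\curvearrowright R(\Q^m)$}\label{sec:nonfree}

In this section we prove Theorem~\ref{thm:main}(b). We use groups of rank $2$ that are parametrized by a choice of a line in $\mathbb F_q^2$ for each $q$. Changing finitely many of the lines does not affect the quasi-equality class. A homomorphism to $\cong_m$ must therefore realize each such change by an isomorphism, and this isomorphism will lie in $\E^\times$. The following example shows that quasi-automorphisms can do this when lines are replaced by vectors.

\begin{example}\label{ex:shear}
For $a=(a_q)_q$ with $a_q\in q^{-1}\Z_q^2/\Z_q^2\cong\mathbb F_q^2$, define $C(a)\in R(\Q^3)$ by
\[
C(a)_q=\{(v,t)\in\Q_q^2\times q^{-1}\Z_q: v-ta_q\in q^{-1}\Z_q^2\}.
\]
Distinct sequences give distinct groups. For $z\in q^{-1}\Z^2$, the map $(v,t)\mapsto(v+tz,t)$ sends $C(a)$ onto $C(a')$, where $a'_q=a_q+z$ and the other entries are unchanged. Thus $C(a)\cong C(a')$ whenever $a$ and $a'$ differ in finitely many entries.
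\end{example}

What distinguishes a line from a vector is that its stabilizer contains a maximal torus. Put
\[
I_q\coloneqq\Bigl\{\bigl(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\bigr)\in\SL_2(\Z_q):c\in q\Z_q\Bigr\},\qquad
w\coloneqq\bigl(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\bigr).
\]
In the next two lemmas, $W$ is an algebraic representation of $\SL_2$ over $\Q_q$ of dimension at most $m$, and $q>2m$. We omit the name of the representation from the notation.

\begin{lemma}\label{lem:extension}
Let $W'\subseteq W$ be a subrepresentation and let $M\subseteq W$ be an $I_q$-invariant $\Z_q$-submodule. Suppose that $M'=M\cap W'$ and $M''=(M+W')/W'$ are invariant under $\SL_2(\Z_q)$. Then so is $M$.
\end{lemma}

\begin{proof}
Let $e_+,e_-,e_0$ be the operators on $W$ given by the standard basis of $\mathfrak{sl}_2$, so that $[e_+,e_-]=e_0$ and $[e_0,e_\pm]=\pm2e_\pm$. The two unipotent subgroups act by $\exp(te_\pm)$, and $e_\pm^m=0$. Since $q>m$, the truncated exponential and logarithm have coefficients in $\Z_q$. So a $\Z_q$-submodule is invariant under $\{\exp(te_\pm):t\in\Z_q\}$ if and only if it is invariant under $e_\pm$. Hence $M'$ and $M''$ are invariant under $e_+$, $e_-$ and $e_0$, while $M$ is invariant under $e_+$. It suffices to prove that $e_-M\subseteq M$.

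First we check that $e_0M\subseteq M$. The operator $e_0$ is diagonalizable, and its eigenvalues are integers $j$ with $|j|<m$. Let $\zeta\in\Z_q^\times$ reduce to a generator of $\mathbb F_q^\times$. The element $\operatorname{diag}(\zeta,\zeta^{-1})\in I_q$ acts on the $j$-eigenspace by $\zeta^j$. These scalars are distinct modulo $q$, since $q-1>2m-2$. By Lagrange interpolation, $e_0$ is a polynomial over $\Z_q$ in this element, so it preserves $M$.

For $v\in M$, the invariance of $M''$ lets us write $e_-v=v_1+v_2$ with $v_1\in M$ and $v_2\in W'$. The class of $v_2$ modulo $M'$ does not depend on the decomposition, and it vanishes when $v\in M'$. So we obtain a $\Z_q$-linear map
\[
\delta\colon M''\to W'/M',\qquad\delta(v+W')=v_2+M'.
\]
We must show that $\delta=0$. The operators $e_+,e_-,e_0$ act on $\operatorname{Hom}_{\Z_q}(M'',W'/M')$ by $e\cdot\eta=e\eta-\eta e$, and these actions satisfy the $\mathfrak{sl}_2$ relations. Since $M$ is invariant under $e_+$ and $e_0$, the identities
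\begin{align*}
e_-e_+v&=(e_+v_1-e_0v)+e_+v_2,\\
e_-e_0v&=(e_0+2)v_1+(e_0+2)v_2
\end{align*}
give $e_+\cdot\delta=0$ and $e_0\cdot\delta=-2\delta$. Let $\delta_k$ be the result of applying $e_-$ to $\delta$ exactly $k$ times. The usual induction for a highest weight vector, here of weight $-2$, yields
\[
e_+\cdot\delta_k=-k(k+1)\,\delta_{k-1}\qquad(k\geq1).
\]
We have $\delta_{2m-1}=0$, because $e_-^m=0$. Moreover, $k(k+1)$ is a unit of $\Z_q$ for $1\leq k\leq2m-1$. By downward induction, $\delta=\delta_0=0$.
\end{proof}

\begin{lemma}\label{lem:iwahori}
Let $W=W_0\supseteq W_1\supseteq\dots\supseteq W_s=0$ be subrepresentations. Let $u\in\GL(W)$ preserve each $W_i$ and commute with $\SL_2(\Q_q)$ on each $W_i/W_{i+1}$. If $M\subseteq W$ is an $I_q$-invariant $\Z_q$-submodule with $uM=wM$, then $M$ is invariant under $\SL_2(\Z_q)$.
\end{lemma}

\begin{proof}
Let $\gr_iM$ be the image of $M\cap W_i$ in $W_i/W_{i+1}$. It is $I_q$-invariant. Since $u$ commutes with $I_q$ on this quotient, the module $u\gr_iM=w\gr_iM$ is $I_q$-invariant too. So $\gr_iM$ is invariant under both $I_q$ and $w^{-1}I_qw$, which together generate $\SL_2(\Z_q)$. By Lemma~\ref{lem:extension} and downward induction on $i$, each $M\cap W_i$ is invariant under $\SL_2(\Z_q)$.
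\end{proof}

\begin{proposition}\label{prop:b}
Let $S$ be an infinite set of primes. There is a non-atomic Borel probability measure $\nu$ on the $S$-local groups of rank $2$ such that every Borel homomorphism from quasi-isomorphism of these groups to $\cong_\fin$ maps a $\nu$-conull set into a single isomorphism class.
\end{proposition}

\begin{proof}
Let $\ell$ be any prime and put $S'=S\setminus\{\ell\}$. Define $B\in R(\Q^2)$ by
\[
B_q=q^{-1}\Z_q\oplus\Z_q\quad(q\in S'),\qquad B_q=\Q_q^2\quad(q\notin S').
\]
The stabilizer of $B$ in $K$ is $H=\prod_{q\neq\ell} H_q$, where $H_q=I_q$ for $q\in S'$ and $H_q=\SL_2(\Z_q)$ otherwise. Let $\nu$ be the image of $\mu$ under $x\mapsto xB$. It is non-atomic because $H$ has infinite index.

Let $F$ be a homomorphism as in the statement, and apply Theorem~\ref{thm:algebraic} to $f(x)=F(xB)$. Every $H_q$ is open, so $V_q(A)$ is $\rho$-invariant for all $q$.

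We claim that $A_q$ is invariant under $\rho(\SL_2(\Z_q))$ for almost all $q$. For $q\notin S'$ this is part (iii) of the theorem, so we consider $q\in S'$. By part (i), there are an integer $q_0$ and a Borel set $Z\subseteq K_0$ of positive measure such that every $x\in Z$ satisfies the conclusions of (i), and
\[
f'(x)_q=\rho(x_q)A_q\qquad\text{for all }q>q_0.
\]
Let $w^{(q)}\in K$ have component $w$ at $q$ and component $1$ elsewhere. Then $w^{(q)}\to1$ as $q\to\infty$. So for all large $q$ there is $x\in Z$ with $y\coloneqq xw^{(q)}\in Z$. Fix such $q\in S'$ and $x$, where $q>\max(q_0,2m)$ is large enough that $A_q$ is $\rho(I_q)$-invariant.

The groups $xB$ and $yB$ differ only at $q$, where both local modules are lattices. Hence they are quasi-equal, and therefore $f'(y)=uf'(x)$ for some $u\in\GL_m(\Q)$. On the other hand, the $\rho$-invariance of $V_q(A)$ gives
\[
f'(y)\approx\rho(y)A\approx\rho(x)A\approx f'(x).
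\]
By \eqref{eq:units}, $u\in\E^\times$. Comparing local modules at $q$, we find
\[
u'A_q=\rho(w)A_q,\qquad\text{where }u'=\rho(x_q)^{-1}u\,\rho(x_q).
\]

Let $J$ be the radical of $\E$, and put $W_i=(J^i\Q^m)\otimes\Q_q$. Since $J$ is nilpotent, this is a finite filtration ending in $0$. It is preserved by $\E$. It is also preserved by $\rho$, which normalizes $\E$ and hence $J$. As $J$ acts as zero on $W_i/W_{i+1}$ and $\rho$ is adapted to $\E$, the matrix $u$ commutes with $\rho(\SL_2(\Q))$ on each of these quotients. By Zariski density it commutes there with $\rho(\SL_2(\Q_q))$, and so does $u'$. Lemma~\ref{lem:iwahori} now shows that $A_q$ is invariant under $\rho(\SL_2(\Z_q))$. This proves the claim.

By Proposition~\ref{prop:local}(b), it follows that $\rho(x)A\approx A$ for all $x\in K$. So $f'(x)\approx A$ for a.e.\ $x\in K_0$. The class $[A]$ is countable, so $f$ maps a set of positive measure into one isomorphism class. By \eqref{eq:equivariant}, the preimage of that class is $\Gamma$-invariant, hence conull.
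\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (a) follows from Proposition~\ref{prop:a}. For (b), note that the preimage of an isomorphism class under a weak Borel reduction is countable, hence null for every non-atomic measure. Now apply Proposition~\ref{prop:b} with $S$ the set of all primes.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For $n\geq2$, both reductions are excluded by Theorem~\ref{thm:main} and Lemma~\ref{lem:rank}. The finite index subgroups of a group $A\in R(\Q)$ are the groups $kA$, so $\cong_1$ and $\sim_1$ coincide. By Lemma~\ref{lem:rank}, this relation is Borel reducible to both $\cong_m$ and $\sim_m$.
\end{proof}

\section{A cocycle with finite kernel}

In this section we prove Theorem~\ref{thm:free}. A \emph{cocycle} on an equivalence relation $E$ is a map $c$ from $E$ to a group with $c(z,y)c(y,x)=c(z,x)$. Its \emph{kernel} is the subrelation on which $c=1$. The following criterion is standard (compare~\cite[Section~5]{JKL}).

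\begin{lemma}\label{lem:criterion}
Let $E$ be a countable Borel equivalence relation on $X$. If there is a Borel cocycle $c$ from $E$ to a countable group $\Lambda$ whose kernel has finite classes, then $E$ is essentially free.
\end{lemma}

\begin{proof}
The kernel has a Borel transversal, and $E$ is Borel reducible to its restriction to this transversal. So we may assume that the kernel is equality. On $X\times\Lambda$, identify $(x,\lambda)$ with $(y,c(y,x)\lambda)$ whenever $x\mathbin{E}y$. Each of the countably many sets $X\times\{\lambda\}$ meets every class at most once, so the quotient is a standard Borel space. The group $\Lambda$ acts freely on it by $\lambda'\cdot[x,\lambda]=[x,\lambda\lambda'^{-1}]$. The map $x\mapsto[x,1]$ reduces $E$ to the orbit equivalence relation of this action.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
Fix $n$ and a unital subalgebra $\E\subseteq\Mat_n(\Q)$, and write $N=N_\E(\Q)$ and $\Delta=\Delta_\E$. We first construct a cocycle with finite kernel classes on quasi-isomorphism restricted to $R_\E$. The natural cocycle into $\Delta$ has kernel $\approx$, so we add coordinates that record the local changes.

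Let $\mathcal L_q$ be the countable set of lattices in $\Q_q^n$. For a local module $M$, let $k\geq0$ be least such that $M=V(M)+(M\cap q^{-k}\Z_q^n)$, and put
\[
L(M)\coloneqq M\cap q^{-k}\Z_q^n\in\mathcal L_q .
\]
Then $M=V(M)+L(M)$, and $L(gM)=gL(M)$ for all $g\in\GL_n(\Z_q)$.

Let $N_q=N\cap\GL_n(\Z_q)$. Let $\Omega_q$ be the countable set of orbits of the action of $\E^\times\times N_q$ on $N\times\mathcal L_q$ given by
\[
(u,h)\cdot(g,L)=(ugh^{-1},hL).
\]
Since $\E^\times$ is normal in $N$, left multiplication in the first coordinate defines an action of $\Delta$ on $\Omega_q$. Form the countable group
\[
\Lambda_\E\coloneqq\Bigl(\bigoplus_q\Z[\Omega_q]\Bigr)\rtimes\Delta,
\]
where $\Z[\Omega_q]$ is the free abelian group on $\Omega_q$. For $A\in R_\E$, let $\omega_q(A)\in\Omega_q$ be the orbit of $(1,L(A_q))$.

Suppose that $A,B\in R_\E$ are quasi-isomorphic, and let $\delta=g\E^\times$ be the unique element of $\Delta$ with $\delta[A]=[B]$. For almost all $q$ we have $g\in N_q$ and $B_q=gA_q$. For these primes $L(B_q)=gL(A_q)$, and hence $\omega_q(B)=\delta\omega_q(A)$. Therefore
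\[
c(B,A)\coloneqq\Bigl(\bigl(\omega_q(B)-\delta\omega_q(A)\bigr)_q,\ \delta\Bigr)
\]
is an element of $\Lambda_\E$. The map $c$ is Borel, and the cocycle identity follows by telescoping.

Now fix $A$ and suppose that $c(B,A)=1$. Then $B\approx A$, so $B_q=V_q(A)+L(B_q)$ for all $q$. Moreover $\omega_q(B)=\omega_q(A)$, which says that $L(B_q)$ lies in the orbit of $L(A_q)$ under $\E^\times\cap\GL_n(\Z_q)$. Each of these orbits is finite, since $\GL_n(\Z_q)$ is compact and lattices have open stabilizers.

We check that almost all of these orbits are singletons. Choose a $\Z$-basis $u_1,\dots,u_d$ of $\E\cap\Mat_n(\Z)$, and $k\geq1$ with $ku_iA\subseteq A$ for all $i$. If $q\nmid k$, then each $u_i$ preserves $A_q$. Every element of $\E\cap\Mat_n(\Z_q)$ is a $\Z_q$-linear combination of the $u_i$. So $\E^\times\cap\GL_n(\Z_q)$ fixes $A_q$, and hence fixes $L(A_q)$. Thus there are only finitely many possibilities for $B$, and the kernel of $c$ has finite classes.

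Finally, for each $n$ choose one algebra $\E$ from each conjugacy class, and let $X$ be the union of the corresponding sets $R_\E$. There is a Borel map sending each element of $R_\fin$ to an isomorphic group in $X$, and groups in different pieces of $X$ are not quasi-isomorphic. The cocycles above combine into a cocycle from ${\sim_\fin}\restriction X$ to $\bigoplus_\E\Lambda_\E$ whose kernel has finite classes. Its restriction to ${\cong_\fin}\restriction X$ has the same property. Lemma~\ref{lem:criterion} applies to both relations.
\end{proof}

\section{Incomparable relations via localization}

Hjorth and Thomas~\cite{HjoTho} proved that the isomorphism problems for $\{p\}$-local groups of rank $2$ are incomparable for distinct primes $p$. Thomas~\cite{Tho11} extended this to arbitrary sets of primes in a fixed rank $n\geq2$, and Coskey~\cite{Cos10} treated distinct primes in different ranks, both at least $3$. Theorem~\ref{thm:algebraic} gives all of these non-reducibility results at once, with no restriction on the rank of the target.

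\begin{theorem}
Let $S$ and $T$ be sets of primes with $S\not\subseteq T$, and let $n\geq2$. There is no weak Borel reduction from isomorphism of $S$-local groups of rank $n$ to quasi-isomorphism of $T$-local groups of finite rank.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:rank} we may assume that $n=2$. Choose $p\in S\setminus T$ and $\ell\neq p$. Define $B$ by $B_p=\Q_p\oplus\Z_p$ and $B_q=\Q_q^2$ for $q\neq p$, and let $H$ be as in the proof of Proposition~\ref{prop:a}. Suppose that $F$ is a weak Borel reduction, and apply Theorem~\ref{thm:algebraic} to $f(x)=F(xB)$.

The groups $f'(x)$ are $T$-local, so $A_p=\Q_p^m$. For every $q\neq p$ the subspace $V_q(A)$ is $\rho$-invariant, and for almost all $q$ the module $A_q$ is invariant under $\rho(\SL_2(\Z_q))$. Hence $\rho(x)A\approx A$ for all $x\in K$. So $F(xB)$ lies in one countable quasi-isomorphism class for a.e.\ $x\in K_0$. This is impossible, because $F$ has countable fibers and the distribution of $xB$ is non-atomic.
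\end{proof}

Since isomorphism implies quasi-isomorphism, the conclusion also holds with either of the two notions on either side.

\end{document}
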